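\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ab}{(\alpha,\beta)}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\pa}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Axial Symmetry and Hilbert's Fourth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the projectively flat Finsler metrics $F=\a\phi(x,\b/\a)$ near every non-Randers point, in all dimensions $n\geq2$, with no assumption on the Riemannian metric $\a$, the $1$-form $\b$, or the dependence of $\phi$ on $x$. For $n\geq3$ they all come from a metric of constant curvature and a closed conformal $1$-form, and the analogous statement holds for metrics built from up to $n-2$ one-forms. For $n=2$ there are two families, given by Killing tensors and by ternary quartics. We also solve G.~Yang's problem on the two-dimensional metrics $\a\pm\b^2/\a$.
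\end{abstract}

\section{Introduction}

The regular case of Hilbert's Fourth Problem concerns the Finsler metrics whose geodesics are straight lines, called {\it projectively flat} metrics. The Riemannian ones have constant curvature by Beltrami's theorem, and the reversible ones are described by the integral formulas of Busemann and Pogorelov \cite{Bu,Po}. These formulas do not tell us directly which solutions have tangent norms of a prescribed shape.

The most studied shape is that of a body of revolution. It occurs for the $\ab$-metrics $F=\a\phi(\b/\a)$, among which are the metrics of Funk and Berwald. Z.~Shen \cite{Sh} characterized the projectively flat $\ab$-metrics of dimension $n\geq3$ by differential equations, and C.~Yu \cite{Yu} solved these equations by his $\b$-deformations. Apart from the Randers and the parallel cases, and on open sets where $b=\|\b\|_\a$ satisfies $\ud b\neq0$ or $\ud b\equiv0$, Yu showed that such a metric is obtained from a metric $\ba$ of constant curvature and a closed conformal $1$-form $\bb$.

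Later work allowed the profile $\phi$ to depend on $b^2$. Yu and Zhu \cite{YZ} constructed projectively flat {\it general $\ab$-metrics} $\a\phi(b^2,\b/\a)$ from such pairs $(\ba,\bb)$. Li and Shen \cite{LS} classified the projectively flat ones for $n\geq3$, assuming that $\a$ is itself projectively flat. Wang and Li \cite{WL} characterized those of Douglas type, again for $n\geq3$. For metrics involving two $1$-forms, equations for projective flatness are given in \cite{SR}. In dimension two, G.~Yang \cite{Ya} found that the metrics $\a\pm\b^2/\a$ are exceptional among $\ab$-metrics, since $\b$ need not be closed. He posed the determination of their local structure as an open problem.

In this paper we keep only the pointwise symmetry. We consider the {\it axial} metrics
$$F=\a\,\phi\Big(x,\frac\b\a\Big),$$
where $\phi$ depends on the point in an arbitrary way. For $n\geq3$ we prove that Yu's conclusion holds in this whole class (Theorem \ref{class}). Near each point where its tangent norm is not a Randers norm, a projectively flat axial metric is
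$$F=\ba\,\bar\phi\Big(\rho,\frac{\ud\rho}{\ba}\Big),\qquad \operatorname{Hess}_{\ba}\rho=c\,\ba^2,\qquad \bar\phi_\rho-s\bar\phi_{\rho s}=c\,\bar\phi_{ss},$$
where $\ba$ has constant curvature. Thus the rotations of the tangent norms extend to local isometries. No condition on $\ud b$ is needed. This is the case $k=1$ of Theorem \ref{main}, which treats metrics built from any number $k\leq n-2$ of $1$-forms.

In dimension two the answer is different (Theorem \ref{two}). One family is built from a metric of constant curvature and a Killing tensor. The other consists, up to closed $1$-forms, of the metrics
\begin{equation}\label{FP}
F_P(x,y)=\frac14\int_{|\xi|=1}\frac{|\xi\cdot y|}{P(\xi_1,\xi_2,-\xi\cdot x)^{3/4}}\,\ud\theta,
\end{equation}
where $P$ is a quartic form in three variables and $\ud\theta$ is arc length. For irreducible $P$, these cannot be expressed through a Riemannian metric with the same geodesics and a $1$-form. Yang's problem is solved in Section \ref{square}: the metrics in question are
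$$F=2(\tr K)\ba-\frac K{\ba},$$
with $K$ a Killing tensor of a metric $\ba$ of constant curvature. The examples in Section \ref{examples} show that both the restriction $n\geq3$ and the exclusion of Randers points are necessary in Theorem \ref{class}.

We do not use spray coefficients. We encode $F$ by a function on the space of hyperplanes, as in \cite{Po,AF1}, using the Fourier transform as in \cite{AF2}. The problem becomes one about functions whose restrictions to hyperplanes are symmetric. A global problem of this kind, for bodies whose central sections are affine bodies of revolution, was raised in \cite{BHJM}, and Zawalski \cite{Za} solved it for smooth symmetric star bodies of dimension at least four. That result does not apply here, since our function is defined only near one hyperplane and need not be real or even. The idea of differentiating a family of sections with respect to the hyperplane appears in \cite{IMN}.

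We do not treat symmetry groups other than $O(n-k)$, nor the case $k=n-1$ when $n\geq3$.

\section{Preliminaries}

All metrics and forms are smooth, and Finsler metrics are strongly convex but not necessarily reversible. We write $F_x=F(x,\cdot)$.

\begin{definition}
A function on the tangent bundle is \emph{$k$-axial} if it has the form $\a\phi(x,\b_1/\a,\dots,\b_k/\a)$ for a Riemannian metric $\a$, $1$-forms $\b_1,\dots,\b_k$ and some function $\phi$. The same term is used for a single norm. \emph{Axial} means $1$-axial. A point $x$ is a \emph{Randers point} of $F$ if $F_x$ is the sum of a Euclidean norm and a linear form.
\end{definition}

The set of Randers points is closed. On its interior $F=\a+\b$ is a Randers metric, which is locally projectively flat if and only if $\a$ has constant curvature and $\b$ is closed \cite{BM}. So we only have to study non-Randers points.

A metric $F$ on $U\subseteq\RR^n$ is projectively flat if and only if it satisfies Hamel's equations \cite{Ha}
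\begin{equation}\label{hamel}
F_{x^iy^j}=F_{x^jy^i}.
\end{equation}
By Rapcs\'ak's theorem \cite{Ra}, $F$ has the same unparametrized geodesics as a Riemannian metric $\ba$ if and only if
\begin{equation}\label{rap}
(F_{|i}y^i)_{y^l}=2F_{|l},
\end{equation}
where $|$ is the horizontal covariant derivative of $\ba$.

Put $\delta=1+\mu|x|^2$. The metric
\begin{equation}\label{model}
\ba=\frac{\sqrt{\delta|y|^2-\mu\langle x,y\rangle^2}}{\delta}
\end{equation}
has constant curvature $\mu$ and straight geodesics. Its closed conformal $1$-forms are the duals of the vector fields
\begin{equation}\label{conf}
\sqrt\delta\,(a+\nu x),\qquad a\in\RR^n,\ \nu\in\RR;
\end{equation}
see the last section of \cite{Yu}. Such a form is locally $\bb=\ud\rho$ with $\operatorname{Hess}\rho=c\,\ba^2$. The Ricci identity gives $\ud c=-\mu\,\ud\rho$. For several such forms $\bb_j=\ud\rho_j$ we have $\ud\langle\bb_i,\bb_j\rangle=c_i\bb_j+c_j\bb_i$. Hence, where the $\bb_j$ are independent, the $c_j$ and the Gram matrix of the $\bb_j$ are locally functions of $\rho=(\rho_1,\dots,\rho_k)$.

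\begin{lemma}\label{pde}
Let $\bb_j=\ud\rho_j$, $1\leq j\leq k\leq n-2$, be independent closed conformal $1$-forms of a metric $\ba$ of constant curvature. Let $F=\ba\bar\phi(\rho,s)+\eta$, where $s_j=\bb_j/\ba$ and $\eta$ is a $1$-form.
\begin{enumerate}
\item If $F$ satisfies \eqref{rap}, then locally $\eta=\sum h_j(\rho)\ud\rho_j+\ud\psi$.
\item If $\eta$ is closed, then $F$ satisfies \eqref{rap} if and only if
\begin{equation}\label{system}
\bar\phi_{\rho_j}=\sum_{i=1}^k\big(s_i\bar\phi_{\rho_is_j}+c_i\bar\phi_{s_is_j}\big),\qquad j=1,\dots,k,
\end{equation}
in the interior of the domain of $\bar\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $F_0=\ba\bar\phi$ we have $F_{0|l}v^l=\sum_j(\ba\bar\phi_{\rho_j}\bb_j(v)+c_j\bar\phi_{s_j}\langle y,v\rangle)$. So $F_{0|i}y^i=\ba^2\Psi$ with $\Psi=\sum_j(s_j\bar\phi_{\rho_j}+c_j\bar\phi_{s_j})$. For a unit vector $y$ whose dual lies outside the span of the $\bb_j$, it follows that
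$$\big\{(F_{|i}y^i)_{y^l}-2F_{|l}\big\}v^l=\sum_j(\Psi_{s_j}-2\bar\phi_{\rho_j})\big(\bb_j(v)-s_j\langle y,v\rangle\big)+\ud\eta(y,v).$$
The $k$ covectors $\bb_j-s_j\langle y,\cdot\rangle$ are independent, which proves (2). For (1), take $v\in\bigcap\ker\bb_j$ and $y\perp v$. The sum vanishes, so $\ud\eta(\cdot,v)=0$. Thus $\ud\eta$ is the pull-back by $\rho$ of a closed $2$-form, and the Poincar\'e lemma gives (1).
\end{proof}

\section{Functions on the space of hyperplanes}

Let $U\subseteq\RR^n$ be open and convex. Let $W=\RR^{n+1}$, with coordinates $(\xi,\xi_0)$, and let $V$ be the space of linear forms on $W$. For $x\in U$ put
$$X=X_x=\xi\cdot x+\xi_0\in V,\qquad H_x=\ker X_x.$$
We identify $H_x$ with $T_x^*U$ by $\xi\mapsto(\xi,-\xi\cdot x)$. A function $w(x,\xi)$, smooth for $\xi\neq0$, will be called a {\it function of hyperplanes} if $\pa_vw=0$ whenever $v\cdot\xi=0$. Here $\pa_v$ is the derivative in $x$. Since $U$ is convex, this means that $w(x,\xi)=\tilde w(\xi,-\xi\cdot x)$ for a smooth function $\tilde w$ on the open cone $\bigcup_xH_x\setminus\{0\}$. In this case
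\begin{equation}\label{basic}
\pa_vw=(v\cdot\xi)\,u,\qquad u=-\frac{\pa\tilde w}{\pa\xi_0}.
\end{equation}

\begin{lemma}\label{poly}
If a function of hyperplanes $w$ is a homogeneous polynomial of degree $d$ in $\xi$ for each $x$, then $\tilde w$ is a homogeneous polynomial of degree $d$.
\end{lemma}
\begin{proof}
Let $h_l$ be the restriction of $\pa^l\tilde w/\pa\xi_0^l$ to $H_x$. Differentiating $l$ times in $x^1$ or in $x^2$ shows that $\xi_1^lh_l$ and $\xi_2^lh_l$ are polynomials of degree $d$. So $h_l$ is a polynomial of degree $d-l$, and it vanishes for $l>d$. Taylor's formula in $\xi_0$ gives $\tilde w=\sum_{l\leq d}h_lX_x^l/l!$ for any fixed $x$.
\end{proof}

For $n\geq3$, let $M(x,\xi)$ be the Fourier transform of $F(x,y)$ in $y$, restricted to $\xi\neq0$. It is a smooth complex-valued function, homogeneous of degree $-n-1$ in $\xi$ \cite[\S7.1]{Ho}. It determines $F_x$ up to a linear form, because a distribution supported at the origin is the transform of a polynomial.

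\begin{lemma}\label{fourier}
If $F$ is projectively flat on $U$, then $M(x,\xi)=m(\xi,-\xi\cdot x)$ is a function of hyperplanes. Under a projective change of coordinates, $m$ is transported by the corresponding unimodular linear map of $W$.
\end{lemma}
\begin{proof}
The transform of \eqref{hamel} is $\xi_jM_{x^i}=\xi_iM_{x^j}$, which is the first assertion. Let $g\in GL(V)$, $|\det g|=1$, and let $x\mapsto x'$ be given by $gX_x=\kappa(x)X_{x'}$ with $\kappa>0$. The induced map $\bar g:V/\RR X_x\to V/\RR X_{x'}$, regarded as a map of $\RR^n$, has $|\det\bar g|=\kappa^{-1}$. The differential of $x\mapsto x'$ is $\kappa^{-1}\bar g$. Hence $F(x,y)=\kappa^{-1}F'(x',\bar gy)$, and so $M(x,\xi)=M'(x',\bar g^{-T}\xi)$.
\end{proof}

\section{Dimension at least three}\label{high}

Let $1\leq k\leq n-2$ and $p=n-k\geq2$. Suppose that $F$ is projectively flat near $x_0$ and is the sum of a $k$-axial function and a $1$-form. Suppose also that $k$ is minimal at $x_0$:
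\begin{equation}\label{min}
F_{x_0}\text{ is not the sum of a $(k-1)$-axial norm and a linear form.}
\end{equation}
For $k=1$ this says that $x_0$ is not a Randers point. We shrink the convex neighbourhood $U$ of $x_0$ whenever necessary.

By \eqref{min} the $\b_j$ are independent. Put $D=\bigcap\ker\b_j$. Let $O_x\cong O(p)$ be the group of $\a$-isometries of $T_xU$ fixing $D^\perp$ pointwise. Choose an $\a$-orthonormal frame with $e_a\in D$ and $e_j\in D^\perp$. Throughout this section, $a,b$ are indices for $D$ and $i,j$ are indices for $D^\perp$. Set
$$z_a=\xi\cdot e_a,\qquad t_j=\xi\cdot e_j,\qquad r=\tfrac12|z|^2.$$
Then $M=G(x,r,t)$, where $G$ is smooth for $r>0$. We write $G_j=\pa G/\pa t_j$.

\begin{lemma}\label{indep}
For $x$ near $x_0$, the $2k$ functions $t_jG_r$ and $G_j$ of $(r,t)$ are linearly independent over $\RR$.
\end{lemma}
\begin{proof}
Independence is an open condition, so let $x=x_0$. A nontrivial relation $\sum(B^jt_jG_r+C^jG_j)=0$ means that the traceless linear vector field
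$$Z=\sum_j\Big(B^jt_j\frac{\pa}{\pa z_1}+C^jz_1\frac{\pa}{\pa t_j}\Big)$$
annihilates $M$. Its transpose then lies in the Lie algebra of the group $\Gamma$ of linear maps which preserve $F_{x_0}$ modulo linear forms. This group is compact, as it preserves the norm $F_{x_0}(y)+F_{x_0}(-y)$, and it contains $O_{x_0}$.

For a $\Gamma$-invariant inner product, $D$ and $D^\perp$ are still orthogonal, and the $e_a$ are mutually orthogonal. The transpose of $Z$ is skew, so it is an infinitesimal rotation in the plane of $e_1\in D$ and some nonzero $e\in D^\perp$. Together with $\mathfrak{so}(D)$ it generates $\mathfrak{so}(D\oplus\RR e)$. Averaging $F_{x_0}$ over $SO(D\oplus\RR e)$ changes it by a linear form and produces a $(k-1)$-axial norm. This contradicts \eqref{min}.
\end{proof}

\begin{lemma}\label{first}
There are smooth real functions $C^j(x)$ and a linear form $\lambda$ in $\xi$, depending smoothly on $x$, such that for all $v$
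\begin{align}
\pa_vt_j&\equiv C^j\,(v\cdot\xi)\mod\spn\{t_i\},\label{dt}\\
\pa_vr&\equiv(v\cdot\xi)\,\lambda\mod\spn\{r,t_it_j\},\label{dr}\\
-\frac{\pa m}{\pa\xi_0}&=\lambda G_r+\sum_jC^jG_j\quad\text{on }H_x\cap\{z\neq0\}.\label{du}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{basic},
\begin{equation}\label{key}
(v\cdot\xi)\,u=\pa_vG+G_r\,\pa_vr+\sum_jG_j\,\pa_vt_j.
\end{equation}
Since $\pa_vr=\sum z_a\pa_vz_a$, we may write
$$\pa_vr=S_v(z)+\sum_{b,j}B_v^{bj}z_bt_j,\qquad\pa_vt_j\equiv\sum_bC_v^{jb}z_b\mod\spn\{t_i\},$$
with $S_v$ a quadratic form.

Fix $x$, $r>0$ and $t$, and regard \eqref{key} as an identity on the sphere $|z|^2=2r$. The right side is a polynomial of degree at most $2$. Taking $v=e_a$, we see that $u=\sum z_a(z_au)/2r$ is a polynomial. If its highest spherical harmonic has degree $d$, then $z_au$ contains a harmonic of degree $d+1$, because $p\geq2$. Hence
$$u=u_0(r,t)+\sum_bu_b(r,t)z_b.$$

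Compare the harmonics of degree $2$ in \eqref{key}. For $v=e_a$ and $v=e_i$ we get
$$z_a\sum_bu_bz_b\equiv G_rS_{e_a},\qquad 0\equiv G_rS_{e_i}\mod|z|^2.$$
No nonzero product of two linear forms, one of them real, is a multiple of $|z|^2$. Moreover $G_r\not\equiv0$ by Lemma \ref{indep}. Therefore $u_b=\theta_bG_r$ with real numbers $\theta_b=\theta_b(x)$, and
$$S_{e_a}\equiv z_a\sum_b\theta_bz_b,\qquad S_{e_i}\equiv0\mod|z|^2.$$

The harmonics of degree $1$ give
$$\delta_{ab}u_0=\sum_j\big(B_{e_a}^{bj}t_jG_r+C_{e_a}^{jb}G_j\big),\qquad
\theta_bt_iG_r=\sum_j\big(B_{e_i}^{bj}t_jG_r+C_{e_i}^{jb}G_j\big).$$
By Lemma \ref{indep},
$$B_{e_a}^{bj}=\delta_{ab}B^j,\qquad C_{e_a}^{jb}=\delta_{ab}C^j,\qquad B_{e_i}^{bj}=\delta_{ij}\theta_b,\qquad C_{e_i}^{jb}=0$$
for some $B^j,C^j$. These formulas also show that $B^j,C^j,\theta_b$ are smooth in $x$. All three assertions follow with $\lambda=\sum\theta_bz_b+\sum B^jt_j$.
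\end{proof}

The next step integrates these relations.

\begin{lemma}\label{integ}
There are a quadratic form $Q$ and linear forms $\ell_1,\dots,\ell_k$ on $W$, independent of $x$, such that for $x$ near $x_0$:
\begin{enumerate}
\item $Q|_{H_x}$ is positive definite and $O_x$-invariant, and the $\ell_j|_{H_x}$ are a basis of $\spn\{t_j\}$;
\item at the points of $H_x$ with $z\neq0$, $\ud m$ is a linear combination of $\ud Q,\ud\ell_1,\dots,\ud\ell_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We regard $z_a,t_j,X$ as $V$-valued functions of $x$, and write $\ud_x$ for the exterior derivative on $U$. They form a basis of $V$ at each point. We have $\ud_xX=\sum\omega^az_a+\sum\omega^jt_j$, where $\omega^a,\omega^j$ is the dual coframe.

Put $T_j=t_j-C^jX$ and $L=\spn\{T_j\}$. By \eqref{dt},
$$\ud_xT_j=\sum_i\omega_{ji}T_i+\kappa_jX$$
for some $1$-forms $\omega_{ji},\kappa_j$. Apply $\ud_x$ and reduce modulo $L+\RR X$. We obtain $\kappa_j\wedge\omega^a=0$ for all $a$, so $\kappa_j=0$ because $p\geq2$. Hence $L$ is a constant subspace of $V$, not containing $X$. Let $\ell_1,\dots,\ell_k$ be a basis of it.

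Put $R=r-X\lambda$. By \eqref{dr},
$$\ud_xR\equiv\omega R+X\sigma\mod\Sym^2L$$
for a $1$-form $\omega$ and a $V$-valued $1$-form $\sigma$. Apply $\ud_x$ and restrict the resulting quadratic forms to $H_x$:
\begin{equation}\label{closure}
\ud\omega(v,v')\,r+(v\cdot\xi)\,\sigma(v')-(v'\cdot\xi)\,\sigma(v)\in\spn\{t_it_j\}.
\end{equation}
On $H_x$, split $\sigma=\sigma^z+\sigma^t$ into its parts in $z$ and in $t$.

Take $(v,v')=(e_a,e_i)$. Setting $t=0$ gives $\ud\omega(e_a,e_i)r+z_a\sigma^z(e_i)=0$, whence $\sigma^z(e_i)=0$. The mixed terms give $z_a\sigma^t(e_i)=t_i\sigma^z(e_a)$. So $\sigma^t(e_i)=\gamma t_i$ and $\sigma^z(e_a)=\gamma z_a$ for one function $\gamma$. For $(v,v')=(e_a,e_b)$, the mixed terms give $z_a\sigma^t(e_b)=z_b\sigma^t(e_a)$, so $\sigma^t(e_a)=0$. Thus $\sigma\equiv\gamma\,\ud_xX$ modulo $X$.

Consequently $R'=R-\frac12\gamma X^2$ satisfies $\ud_xR'\equiv\omega R'+\kappa X^2$ modulo $\Sym^2L$, for a $1$-form $\kappa$. Applying $\ud_x$ once more,
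$$\ud\omega\,R'+X\big\{(\ud\kappa-\omega\wedge\kappa)X-2\kappa\wedge\ud_xX\big\}\equiv0\mod\Sym^2L.$$
Restriction to $H_x$ gives $\ud\omega=0$. The expression in braces then vanishes, since $X\notin L$. So $\kappa\wedge\omega^a=0$ for all $a$, and $\kappa=0$. Therefore $\RR R'+\Sym^2L$ is a constant space of quadratic forms. Its element $Q=R'|_{x=x_0}+\sum\ell_j^2$ has property (1).

Finally, at the points of $H_x$ with $z\neq0$ we have
$$\ud m=G_r\,\ud R'+\sum_jG_j\,\ud T_j,$$
where the differentials are taken on $W$. Indeed, this is clear along $H_x$, and in the direction of $\xi_0$ it is \eqref{du}. This proves (2).
\end{proof}

We can now return to the metric.

\begin{theorem}\label{main}
Let $1\leq k\leq n-2$. Let the Finsler metric $F$ be the sum of a $k$-axial function and a $1$-form, and assume \eqref{min}. Then $F$ is locally projectively flat near $x_0$ if and only if, near $x_0$,
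$$F=\ba\,\bar\phi\Big(\rho_1,\dots,\rho_k,\frac{\ud\rho_1}{\ba},\dots,\frac{\ud\rho_k}{\ba}\Big)+\ud\psi,$$
where $\ba$ has constant curvature, the $\ud\rho_j$ are independent, $\operatorname{Hess}_{\ba}\rho_j=c_j\ba^2$, and $\bar\phi$ satisfies \eqref{system}. In this case $F$ and $\ba$ have the same geodesics. If $F$ itself is $k$-axial, one can take $\psi=0$.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma \ref{pde}. For necessity, take $Q$ and $\ell_j$ from Lemma \ref{integ}. By Lemma \ref{fourier} and completion of the square, we may choose projective coordinates in which $x_0=0$ and $Q$ is a positive multiple of $|\xi|^2+\mu\xi_0^2$. Rescale $Q$ to be this form.

Let $\ba$ be the metric \eqref{model}. Write $\ell_j=a_j\cdot\xi-\nu_j\xi_0$, and let $\bb_j=\ud\rho_j$ be dual to $\sqrt\delta(a_j+\nu_jx)$. For $\xi\in T_x^*U$, put $\Xi=\sqrt\delta\,(\xi,-\xi\cdot x)$. The inverse matrix of $\ba$ is $\delta(I+\mu xx^T)$, and $\det\bar a=\delta^{-n-1}$. Hence
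\begin{equation}\label{dict}
Q(\Xi)=\|\xi\|_{\ba}^2,\qquad\ell_j(\Xi)=\langle\xi,\bb_j\rangle_{\ba},\qquad m(\Xi)=\sqrt{\det\bar a}\,M(x,\xi).
\end{equation}
By Lemma \ref{integ}(1), $O_x$ is exactly the group of $\ba$-isometries preserving the $\bb_j$, and $D=\bigcap\ker\bb_j$.

Consider a curve in a level set of $\rho$. The Gram matrix of the $\bb_j$ is constant along it. So there is a $\ba$-orthonormal frame along the curve in which the $\bb_j$ have constant components. Let $\xi$ have constant components in this frame and lie outside the span of the $\bb_j$. Then $Q(\Xi)$ and $\ell_j(\Xi)$ are constant, so $m(\Xi)$ is constant by Lemma \ref{integ}(2). By continuity the same holds for all $\xi\neq0$. By \eqref{dict}, $m(\Xi)$ is the Fourier transform of $F_x$ written in this frame. Thus, in this frame, $F_x$ changes only by linear forms along the curve.

Let $\eta_x$ be the first spherical harmonic of $F_x$ on the $\ba$-unit sphere. Then $F-\eta$ is $O_x$-invariant, and it is constant along the level sets of $\rho$ in the frames just described. That is, $F=\ba\bar\phi(\rho,s)+\eta$. Since $F$ and $\ba$ both have straight geodesics, Lemma \ref{pde}(1) applies. Absorbing $\sum h_j\ud\rho_j$ into $\bar\phi$, we get $\eta=\ud\psi$, and Lemma \ref{pde}(2) gives \eqref{system}.

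If $F$ is $O_x$-invariant, then $\ud\psi$ vanishes on $D$. So $\psi$ is a function of $\rho$, and $\ud\psi$ can be absorbed as well.
\end{proof}

The case $k=1$ reads as follows.

\begin{theorem}[Classification for $n\geq3$]\label{class}
Let $F$ be an axial Finsler metric of dimension $n\geq3$, and let $x_0$ be a non-Randers point. Then $F$ is locally projectively flat near $x_0$ if and only if, near $x_0$, $F=\ba\bar\phi(\rho,\bb/\ba)$, where $\ba$ has constant curvature, $\bb=\ud\rho\neq0$ satisfies $\bar b_{i|j}=c\,\bar a_{ij}$, and
\begin{equation}\label{one}
\bar\phi_\rho-s\bar\phi_{\rho s}=c\,\bar\phi_{ss}.
\end{equation}
\end{theorem}

Equation \eqref{one} is explicitly solvable. Put $\bar b=\|\bb\|_{\ba}$, so that $\ud\bar b^2/\ud\rho=2c$. The equation says that $\bar\phi-s\bar\phi_s$ is constant along the curves $\bar b^2-s^2=\mathrm{const}$. If $c\equiv0$, then $F$ is a Minkowski metric plus a closed $1$-form. Where $c\neq0$, taking $\bar b^2$ as the variable turns \eqref{one} into the equation $\phi_{22}=2(\phi_1-s\phi_{12})$ of Yu and Zhu \cite{YZ}.

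\section{Dimension two}\label{surf}

On a surface the symmetry is only a reflection, and the Hessian is more convenient than the Fourier transform. Put $\xi=(-y^2,y^1)$ and define $M$ by
$$F_{y^iy^j}=M(x,\xi)\,\xi_i\xi_j.$$
Then $M$ is positive and homogeneous of degree $-3$, and it determines $F_x$ up to a linear form. The function $\Theta=F_{x^1y^2}-F_{x^2y^1}$ satisfies $\Theta_{y^l}=\xi_l(\xi_2M_{x^1}-\xi_1M_{x^2})$. So $\Theta$ is independent of $y$ if and only if $M=m(\xi,-\xi\cdot x)$ is a function of hyperplanes, which are now lines. If $F$ is reversible, then $\Theta$ is odd in $y$, and this condition is equivalent to \eqref{hamel}.

A Riemannian metric has $M=\det(a_{ij})/\a^3$. Hence $x$ is a Randers point if and only if $M^{-2/3}$ is a quadratic form in $\xi$. Suppose that $Q$ is a quadratic form on $W$ which is positive definite on each $H_x$, and put
\begin{equation}\label{aQ}
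\ba=\frac{\sqrt{Q|_{H_x}}}{\delta},\qquad\delta=\det(Q|_{H_x}).
\end{equation}
This metric has $m=Q^{-3/2}$. So it is projectively flat and has constant curvature. For any other quadratic form $Q'$ on $W$, the tensor $K=Q'|_{H_x}/\delta^2$ is a {\it Killing tensor} of $\ba$: the function $K/\ba^2=Q'/Q$ is constant along geodesics.

Now let $F$ be axial and projectively flat on a convex set $U$ of non-Randers points. Then $\b\neq0$. Write $y=te_1+ze_2$ in an $\a$-orthonormal frame with $\b(e_2)=0$. We regard $t$ and $z$ as linear forms in $\xi$. Both $F$ and $M$ are even in $z$. Put
$$Y=(Y_1,Y_2)^T=\tfrac12(t^2,z^2)^T,\qquad E=\spn\{Y_1,Y_2\}.$$
Modulo $E$ every quadratic form is a multiple of $tz$. So there are a unique pair $\lambda$ of linear forms in $\xi$ and a unique matrix of $1$-forms $\Omega$ such that
\begin{equation}\label{conn}
\pa_vY=(v\cdot\xi)\,\lambda+\Omega(v)Y.
\end{equation}
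Thus $\Omega$ is a linear connection, with curvature
$$\cR=\pa_1\Omega_2-\pa_2\Omega_1+\Omega_2\Omega_1-\Omega_1\Omega_2.$$
In the given coordinates, $\det\cR$ depends only on the field of reflections $z\mapsto-z$.

\begin{lemma}\label{par}
Let $w(x,\xi)$ be even in $z$, and write $w=\Gamma(x,Y)$ on each of the half-planes $t>0$ and $t<0$. Then $w$ is a function of lines if and only if
\begin{equation}\label{horiz}
\pa_v\Gamma+\Gamma_Y\cdot\Omega(v)Y=0\qquad\text{for all }v
\end{equation}
where $tz\neq0$. In this case $\Gamma_Y\cdot\cR Y=0$, and $\ud\tilde w=\Gamma_Y\cdot\ud(Y-X\lambda)$ at the points of $H_x$ with $tz\neq0$.
\end{lemma}
\begin{proof}
By \eqref{conn}, $\pa_vw=(v\cdot\xi)\Gamma_Y\cdot\lambda+\pa_v\Gamma+\Gamma_Y\cdot\Omega(v)Y$. So \eqref{horiz} is sufficient. Conversely, if \eqref{basic} holds, then $(v\cdot\xi)(u-\Gamma_Y\cdot\lambda)$ is even in $z$ for every $v$. Taking $v\cdot\xi=t$ and $v\cdot\xi=z$, we see that $u-\Gamma_Y\cdot\lambda$ is both even and odd, hence zero. This proves \eqref{horiz} and the formula for $\ud\tilde w$. The commutator of the two vector fields in \eqref{horiz} gives $\Gamma_Y\cdot\cR Y=0$.
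\end{proof}

We also need a rationality criterion, in the spirit of the converse of Abel's theorem (compare \cite{Wo}).

\begin{lemma}\label{rat}
Let $f$ be a function of lines of the form $A_x(\xi)/P_x(\xi)$. Suppose that $A_x$ is a cubic form, $P_x$ is a definite quartic form coprime to $A_x$, and both depend smoothly on $x$. Then every point has a neighbourhood on which $\tilde P|_{H_x}=\gamma(x)P_x$, for a quartic form $\tilde P$ on $W$ and a function $\gamma$ which is nonzero on a dense set.
\end{lemma}
\begin{proof}
Let the point be $x=0$. The function $g(x,\tau)=A_x(1,\tau)/P_x(1,\tau)$ satisfies $g_{x^2}=\tau g_{x^1}$. Expanding $g=\sum_{l\geq0}g_l(x)\tau^{-l-1}$ at infinity, we get $\pa_1g_0=0$ and $\pa_1g_{l+1}=\pa_2g_l$. So $\pa_1^{l+1}g_l=0$, and each $g_l(x^1,0)$ is a polynomial in $x^1$.

The sequence $g_l$ satisfies the linear recurrence whose characteristic polynomial is $P_x(1,\tau)$, normalized to be monic. Since $A_x$ and $P_x$ are coprime, the Hankel determinant $\det(g_{i+j})_{0\leq i,j\leq3}$ is nonzero. By Cramer's rule, on the line $x^2=0$ the coefficients of the recurrence are rational in $x^1$. The same then holds for the coefficients of the numerator. Thus $\tilde f(1,\tau,-x^1)$ is rational in $(\tau,x^1)$.

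So $\tilde f=\tilde A/\tilde P$, with coprime forms $\tilde A$ and $\tilde P$, on an open cone which meets $H_x$ for all small $x$. For a dense set of $x$, the restrictions of $\tilde A$ and $\tilde P$ to $H_x$ are still coprime. For these $x$, $\tilde P|_{H_x}$ is a nonzero multiple of $P_x$. Continuity finishes the proof.
\end{proof}

\begin{lemma}\label{curved}
If $\cR\neq0$ at a point, then $\det\cR\neq0$ there, and $M^{-4/3}$ is a quartic form in $\xi$ at all nearby points.
\end{lemma}
\begin{proof}
Write $M=G(x,Y)$ on each half-plane. By homogeneity and Lemma \ref{par},
\begin{equation}\label{two-eq}
G_Y\cdot Y=-\tfrac32G\neq0,\qquad G_Y\cdot\cR Y=0.
\end{equation}
So $\cR$ is not a scalar matrix, and $\Delta(Y)=\det(Y,\cR Y)$ is not identically zero. Solving \eqref{two-eq}, we obtain
\begin{equation}\label{dlog}
\ud_Y\log G=-\frac32\,\frac{\det(\ud Y,\cR Y)}{\Delta}.
\end{equation}
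This formula is the same on both half-planes. By continuity at $t=0$, $M$ is therefore even in $t$ as well. Hence $G_Y=(M_t/t,M_z/z)$ extends continuously to the closed quadrant minus the origin, and \eqref{two-eq} holds there.

If $\cR$ had rank one, $G$ would be constant in the direction of its image. It would then be the power $-\frac32$ of a linear form in $Y$, and the point would be a Randers point. So $\cR$ is invertible. By \eqref{two-eq} it has no eigenvector in the closed quadrant. Thus $P_x(\xi)=\Delta(Y)$ is a definite quartic form. All of this also holds at nearby points.

At the given point $x_1$, take the vector $\zeta\in H_{x_1}\subset W$ with $t=0$ and $z=1$, and put $\tilde f=\ud\log m(\zeta)$. By Lemma \ref{par} and \eqref{dlog}, $\tilde f|_{H_x}=A_x/P_x$ with $A_x$ cubic, and
$$A_{x_1}=\tfrac32\,z\,(\cR Y)_1.$$
This is coprime to $P_{x_1}$. Indeed, $z$ does not divide a definite form. At a common complex zero of $(\cR Y)_1$ and $\Delta=Y_1(\cR Y)_2-Y_2(\cR Y)_1$, invertibility of $\cR$ would force $Y_1=0$, whereas $\Delta(0,1)\neq0$. Coprimality persists near $x_1$.

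By Lemma \ref{rat}, $\gamma\Delta$ is a function of lines, with $\gamma\neq0$ on a dense set. Lemma \ref{par} and the Cayley--Hamilton theorem give
$$0=\Delta_Y\cdot\cR Y=\det(Y,\cR^2Y)=(\tr\cR)\,\Delta.$$
So $|\Delta|^{-3/4}$ also satisfies \eqref{two-eq}. It follows that $G$ is a multiple of $|\Delta|^{-3/4}$ at each point near $x_1$.
\end{proof}

Let us recall the symmetries of a positive binary quartic which is not a square. Its roots are $\zeta,\bar\zeta,\zeta',\bar\zeta'$, with $\zeta\neq\zeta'$ in the upper half-plane. A linear reflection preserves the quartic exactly when the corresponding reflection of the hyperbolic plane preserves the set $\{\zeta,\zeta'\}$. There are two such hyperbolic reflections: in the geodesic through $\zeta$ and $\zeta'$, and in their perpendicular bisector. Hence there are exactly four linear reflections preserving the quartic, and they depend analytically on its coefficients.

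\begin{lemma}\label{dich}
Either $\cR\equiv0$ on $U$, or $m=P^{-3/4}$ for a quartic form $P$ on $W$.
\end{lemma}
\begin{proof}
Suppose $\cR\not\equiv0$. By Lemma \ref{curved}, the open set $U'$ where the Taylor series of $\det\cR$ is nonzero is not empty. The set $\{\cR\neq0\}$ is dense in $U'$, so $M^{-4/3}$ is a quartic form at every point of $U'$. By Lemma \ref{poly}, on a component $U_1$ of $U'$ we have $M^{-4/3}=P|_{H_x}$ for a single form $P$.

Suppose that $x_1\in U$ is a boundary point of $U_1$. Then $P|_{H_{x_1}}=M^{-4/3}$ is positive, and it is not a square since $x_1$ is not a Randers point. Near $x_1$ there are thus four analytic fields of reflections preserving $P|_{H_x}$. By continuity, our field coincides with one of them on the part of $U_1$ near $x_1$. There $\det\cR$ agrees with an analytic function, which is defined in a neighbourhood of $x_1$ and is not identically zero. The two functions have the same Taylor series at $x_1$, so $x_1\in U'$. This is a contradiction, and therefore $U_1=U$.
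\end{proof}

\begin{theorem}[Classification for $n=2$]\label{two}
Let $F$ be an axial Finsler metric on a surface, and let $x_0$ be a non-Randers point. Then $F$ is locally projectively flat near $x_0$ if and only if one of the following holds near $x_0$.
\begin{enumerate}
\item $F=\ba\bar\phi(x,s)$ with $s=\bb/\ba$ and $\bb\neq0$. Here $\ba$ has constant curvature, $K=\kappa\ba^2-\bb^2$ is a Killing tensor of $\ba$ for some function $\kappa$, and
$$N=\bar\phi-s\bar\phi_s+(\bar b^2-s^2)\bar\phi_{ss}$$
is locally a function of $\kappa-s^2$ for $0<|s|<\bar b$. Moreover, the $\ba$-unit vector field $e$ dual to $e^\flat=\bb/\bar b$ satisfies
\begin{equation}\label{oneform}
\ud\big(F(e)\,e^\flat\big)=N(e)\,\ud e^\flat.
\end{equation}
For reversible $F$, condition \eqref{oneform} follows from the others.
\item In suitable coordinates $F=F_P+\ud\psi$, where $F_P$ is given by \eqref{FP} and $P$ is a quartic form which is positive on $H_{x_0}\setminus\{0\}$.
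\end{enumerate}
Every metric $F_P$ is axial near each of its non-Randers points.
\end{theorem}
\begin{proof}
We begin with two remarks. First, differentiating \eqref{FP} twice in $y$ shows that $F_P$ has $m=P^{-3/4}$. Being reversible, $F_P$ is projectively flat. It is invariant under the reflections of $T_xU$ corresponding to the four reflections above, so it is axial near its non-Randers points.

Second, let $F=\ba\bar\phi(x,\bb/\ba)$ with $\bb\neq0$, where $\ba$ has straight geodesics. Then $F_{y^iy^j}=N\ba_{y^iy^j}$. So the Hilbert forms satisfy
$$\ud(F_{y^i}\ud x^i)=N\,\ud(\ba_{y^i}\ud x^i)+\Theta\,\ud x^1\wedge\ud x^2.$$
Pull this identity back by the section $e$. By the reflection symmetry the two Hilbert forms become $F(e)e^\flat$ and $e^\flat$. Thus \eqref{oneform} says that $\Theta(x,e)=0$. Consequently $F$ satisfies \eqref{hamel} if and only if $N$ is constant along lines and \eqref{oneform} holds, and the last condition is redundant when $F$ is reversible. Since $\kappa-s^2=K/\ba^2$, these remarks prove sufficiency.

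For necessity we use Lemma \ref{dich}. If $m=P^{-3/4}$, then $F-F_P$ is a $1$-form. It is closed by \eqref{hamel}, and we are in case (2).

If $\cR\equiv0$, then \eqref{horiz} has two independent solutions which are linear in $Y$. By Lemmas \ref{par} and \ref{poly}, they are the restrictions of quadratic forms $Q_1,Q_2$ on $W$. By \eqref{horiz}, $m$ is locally a function of $Q_1$ and $Q_2$ where $tz\neq0$. Since the restrictions span $E$, we may assume that $Q_1$ is positive definite on $H_x$ for $x$ near $x_0$.

Define $\ba$ by \eqref{aQ} with $Q=Q_1$, and put $K=Q_2|_{H_x}/\delta^2$. Both are invariant under $z\mapsto-z$, and $K$ is nowhere proportional to $\ba^2$. After changing the sign of $Q_2$ if necessary, $K=\kappa\ba^2-\bb^2$ with $\bb$ a nonzero multiple of $\b$. Then $F=\ba\bar\phi(x,\bb/\ba)$. The function $N=mQ_1^{3/2}$ is homogeneous of degree zero, so it is locally a function of $Q_2/Q_1=\kappa-s^2$. The second remark gives \eqref{oneform}, and we are in case (1).
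\end{proof}

\section{The metrics $\a\pm\b^2/\a$}\label{square}

We now answer the question of \cite{Ya}. Let $A$ be a quadratic form, and let $F=A/\ba$ on a surface. On the $\ba$-unit circle, $A$ is the sum of $\frac12\tr A$ and a harmonic of degree $2$. Therefore
\begin{equation}\label{NA}
F_{y^iy^j}=\Big(2\tr A-\frac{3A}{\ba^2}\Big)\ba_{y^iy^j}.
\end{equation}

\begin{theorem}\label{yang}
A two-dimensional Finsler metric $F=\a\pm\b^2/\a$ is locally projectively flat if and only if, near every point,
\begin{equation}\label{FK}
F=2(\tr K)\ba-\frac K{\ba},
\end{equation}
where $\ba$ has constant curvature, $K$ is a positive definite Killing tensor of $\ba$, and the trace is taken with respect to $\ba$.
\end{theorem}
\begin{proof}
For the metric \eqref{FK}, the factor in \eqref{NA} equals $3K/\ba^2$. It is positive and constant along geodesics, and $F$ is reversible. So $F$ is a locally projectively flat Finsler metric.

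Conversely, let $F=\a\pm\b^2/\a$ be projectively flat on a convex set $U$. If $\b\equiv0$, use Beltrami's theorem and $K=\frac13\ba^2$. Otherwise let $U_1$ be a component of $\{\b\neq0\}$. By \eqref{NA}, $M=q_2q_1^{-5/2}$, where $q_1$ and $q_2$ are positive definite quadratic forms in $\xi$, with $q_1$ proportional to $\a^2$. They are proportional to each other exactly where $\b=0$.

On $U_1$ the function $M^{-4/3}$ is not a polynomial in $\xi$. So $U_1$ consists of non-Randers points, and $\cR\equiv0$ there by Lemma \ref{dich}. Locally, then, $m$ is a function of two quadratic forms $Q_1,Q_2$, as in the preceding proof. Write $q_i=L_i(x;Q_1,Q_2)$, where $L_i$ is linear in $(Q_1,Q_2)$. The function $L_2^2/L_1^5$ of $(Q_1,Q_2)$ is independent of $x$. By unique factorization, $L_1$ and $L_2$ are independent of $x$ up to scalar factors. After a change of basis we obtain
\begin{equation}\label{mQ}
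m=Q_2Q_1^{-5/2},
\end{equation}
where $Q_1|_{H_x}$ is a positive multiple of $q_1$. This determines $Q_1$ locally up to a positive constant, so one pair $Q_1,Q_2$ serves on all of $U_1$.

Let $x\in U$ be a boundary point of $U_1$. Then $Q_1|_{H_x}$ is a nonnegative multiple of $q_1$. It is not zero, since otherwise $Q_1$ would have a real linear factor and could not be definite on any plane. So \eqref{mQ} holds on $H_x$. Since $\b_x=0$, the form $Q_2-c_xQ_1$ is divisible by $X_x$ for some number $c_x$.

If two boundary points had $c_x\neq c_{x'}$, then $Q_1$ would vanish on $H_x\cap H_{x'}$, which is impossible. So all the $X_x$ divide one nonzero quadratic form, and $U_1$ has at most two boundary points in $U$. Hence $U_1$ is dense in $U$, and \eqref{mQ} holds on all of $U$ with $Q_1|_{H_x}$ positive definite.

Define $\ba$ by \eqref{aQ} with $Q=Q_1$, and put $K=Q_2|_{H_x}/(3\delta^2)$. The two sides of \eqref{FK} are reversible and have the same Hessian in $y$, so they are equal.
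\end{proof}

Every pair $(\ba,K)$ occurs, wherever the eigenvalues of $K$ are distinct. Write $K=\kappa_1\omega_1^2+\kappa_2\omega_2^2$ in a $\ba$-orthonormal coframe. Then \eqref{FK} equals $\a\pm\b^2/\a$ with
$$\a=(2\kappa_1+\kappa_2)\ba,\qquad\b=\sqrt{(2\kappa_1+\kappa_2)|\kappa_2-\kappa_1|}\;\omega_1,$$
where the sign is that of $\kappa_2-\kappa_1$.

\section{Two examples}\label{examples}

The first example shows that the second family in Theorem \ref{two} is really needed.

\begin{example}\rm
Let $P$ be irreducible over $\mathbb C$, for instance $P=\xi_1^4+\xi_2^4+\xi_0^4$. Near a non-Randers point, $F_P$ cannot be written as $\ba\bar\phi(x,\bb/\ba)$ with $\ba$ having the same geodesics as $F_P$.

Indeed, suppose that it can, and apply Section \ref{surf} to the reflections defined by $\ba$ and $\bb$. The power $-\frac23$ of the function $M$ of $\ba$ is a nonzero function of lines which is linear in $Y$. By Lemma \ref{par}, $\det\cR\equiv0$, so $\cR\equiv0$ by Lemma \ref{curved}. The form $P|_{H_x}$ is a function of lines and is quadratic in $Y$. By \eqref{horiz} it is a quadratic form in $Q_1,Q_2$ with constant coefficients. Hence $P$ is reducible over $\mathbb C$, a contradiction.
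\end{example}

The second example shows that Theorem \ref{class} can fail at a boundary point of the set of Randers points.

\begin{example}\rm
Let $n\geq3$. Identify the unit ball $U\subset\RR^n$ with a cap in the round sphere $(S^n,\ba)$ by central projection. Let $\pm\Xi_i\in S^n$ be the poles of the hyperplanes $\Pi_i=\{x^1=2^{-i}\}$, $i\geq1$.

Choose smooth even functions $\chi_i\geq0$ on $S^n$, with $\chi_i(\Xi_i)>0$, which are invariant under the orthogonal maps fixing $\Xi_i$. Take their supports so close to $\pm\Xi_i$ that the hyperplanes with poles in $\operatorname{supp}\chi_i$ sweep out subsets of $U$ with disjoint neighbourhoods. For positive $\epsilon_i$ tending to zero sufficiently fast, the Busemann--Pogorelov formula
$$F(x,y)=\ba(x,y)+\sum_i\epsilon_i\int_{\theta\in S^n,\ \theta\perp x}|\langle y,\theta\rangle|\,\chi_i(\theta)\,\ud\theta$$
defines a smooth projectively flat Finsler metric on $U$. At each point at most one term of the sum is nonzero. So $F$ is axial, with $\a=\ba$ and with $\b$ a smooth multiple of $\ud\langle x,\Xi_i\rangle$ near $\Pi_i$.

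At points near $\Pi_i$, the Fourier transform of $F_x$ is constant on an open part of the unit sphere, but it is not constant. It is therefore not analytic, so these are non-Randers points. Their axes of revolution are unique and point towards $\Xi_i$. For a metric of the form given in Theorem \ref{class}, however, all the axes pass through a single point of projective space, by \eqref{conf}. The points $\Xi_i$ are distinct, so $F$ has no such form in any neighbourhood of the origin.
\end{example}

\end{document}
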